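\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Short Proofs for Right-Sizing Data Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the discrete data-center optimization problem, one chooses an integer number of active servers in each time step, paying a convex operating cost and a fixed price for every server that is powered up. Albers and Quedenfeld proved that Lazy Capacity Provisioning (LCP) is 3-competitive for this problem and that no deterministic algorithm does better. Their analysis of LCP takes twelve lemmas.

We prove the same theorem with two short lemmas and a telescoping sum. The key observation is that the increase of the work function is largest when no server or every server is active. The same observation yields the optimal randomized ratio of~2. In addition, we prove the correctness of their $\mathcal{O}(T\log m)$ offline algorithm by a single exchange argument, and we give short proofs of the matching lower bounds. All proofs are self-contained.
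\end{abstract}

\section{Introduction}

A data center can save energy by putting unneeded servers to sleep, but waking them again is costly. Albers and Quedenfeld~\cite{AQ} determined how well this trade-off can be handled when the number of active servers has to be an integer. This paper gives simpler proofs of their results.

\medskip
{\bf Problem Formulation.}
Write $[m]=\{1,\dots,m\}$, $[m]_0=\{0,\dots,m\}$, $x^+=\max\{x,0\}$ and $[x]_a^b=\max\{a,\min\{b,x\}\}$. The \emph{slope} of $g\colon[m]_0\to\mathbb{R}$ at $j\in[m]$ is $\Delta g(j)=g(j)-g(j-1)$, and $g$ is \emph{convex} if its slopes are non-decreasing.

An instance consists of a number $m$ of servers, a price $\beta>0$ and convex functions $f_1,\dots,f_T\colon[m]_0\to\mathbb{R}_{\ge0}$. A \emph{schedule} $X=(x_1,\dots,x_T)\in[m]_0^T$ starts from $x_0=0$ and has cost
\begin{equation}\label{eq:cost}
C(X)=\sum_{t=1}^T f_t(x_t)+\sum_{t=1}^T\beta(x_t-x_{t-1})^+ .
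\end{equation}
The two sums are its \emph{operating cost} and its \emph{switching cost}. The minimum of $C$ is denoted by $\OPT$. An online algorithm chooses $x_t$ knowing only $f_1,\dots,f_t$. It is \emph{$c$-competitive} if its cost is at most $c\cdot\OPT+\alpha$, where $\alpha$ does not depend on the sequence of functions. For randomized algorithms we take the expected cost against an oblivious adversary. Our upper bounds hold with $\alpha=0$, and our lower bounds hold for every $\alpha$. In the \emph{continuous setting}, the states range over the interval $[0,m]$.

\medskip
{\bf Previous Work.}
Lin et al.~\cite{Lin} introduced the continuous problem and the LCP algorithm, which they proved 3-competitive by convex duality. Ratio~2 in that setting is due to Andrew et al.~\cite{Andrew}, with the algorithm Randomly Biased Greedy, and to Bansal et al.~\cite{Bansal}. Antoniadis and Schewior~\cite{AS} gave a matching lower bound.

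For the discrete problem, Albers and Quedenfeld~\cite{AQ} proved that LCP is 3-competitive. They construct a particular optimal schedule backwards in time, cut the time horizon where it meets the schedule of LCP, show that both are monotone on each piece, and compare the costs piece by piece. They also gave an $\mathcal{O}(T\log m)$ offline algorithm, whose analysis passes through the continuous relaxation in five lemmas, and a 2-competitive randomized algorithm that rounds the output of~\cite{Bansal}. Finally, they showed that the ratios 3 and~2 cannot be improved.

Several of our tools are known. Charging an online algorithm to the increase of the work function goes back to Chrobak and Larmore~\cite{CL}. For metrical task systems with $N$ states, this method gives the ratio $2N-1$, see~\cite{BE,BLS}. The two quantities that we charge also control the movement cost in the one-dimensional case of Sellke's algorithm~\cite{Sellke}. The description of the work function in Lemma~\ref{lem:clip} occurs within the proof of Lemmas~8 and~9 of~\cite{AQ}, and earlier in dynamic programs for total variation~\cite{Johnson,KPR}. Lu et al.~\cite{Lu} use a similar clipped recursion to schedule power generators with ratio at most~3. Combining scaling with a proximity bound is a classical method~\cite{HS}, and the exchange in Lemma~\ref{lem:prox} is modeled on the one for $L^\natural$-convex functions~\cite{Murota}.

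\medskip
{\bf Our Contribution.}
In Section~\ref{sec:offline}, we prove the offline algorithm of~\cite{AQ} correct without using fractional schedules. The proof also shows that three candidate states per time step suffice in place of five.

Section~\ref{sec:lcp} contains our main contribution, a short proof that LCP is 3-competitive. It can be read on its own. LCP is a work function algorithm, so the general method would give the ratio $2(m+1)-1$. We observe that only the states $0$ and $m$ have to be charged, which gives $2\cdot2-1=3$. The proof needs no structure of optimal schedules and no partition of the time horizon. We are not aware of an earlier analysis of LCP along these lines.

In Section~\ref{sec:random}, the same two lemmas give the randomized ratio~2. Here we analyze Randomly Biased Greedy on the integers in place of the rounding algorithm of~\cite{AQ}, so the theorem of Bansal et al.\ is not needed. Section~\ref{sec:lower} proves the lower bounds. No proof below relies on a cited result.

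\section{An optimal offline algorithm}\label{sec:offline}

In this section, we show that an optimal schedule can be found by repeatedly halving the spacing of the allowed states.

\subsection{Algorithm}

Let $\mathcal{P}_k$ be the problem in which all states must be multiples of $2^k$, so $\mathcal{P}_0$ is the original problem. For $K=\lfloor\log_2m\rfloor+1$, the only schedule for $\mathcal{P}_K$ is $X^K=(0,\dots,0)$. Fix an integer constant $r\ge1$. For $k=K,\dots,1$, let $X^{k-1}$ be any cheapest schedule whose state at each time $t$ lies in
\[
\{x^k_t+\xi\,2^{k-1}\mid \xi=-r,\dots,r\}\cap[m]_0 .
\]
The output is $X^0$. The version in~\cite{AQ} has $r=2$, takes $m$ to be a power of two, and begins by solving $\mathcal{P}_{\log_2m-2}$ directly. The proof below covers it as well.

\subsection{Correctness}

The following lemma says that an optimal schedule survives each restriction of the states.

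\begin{lemma}\label{lem:prox}
Let $k\ge1$ and let $Y$ be optimal for $\mathcal{P}_k$. Some optimal schedule $X$ for $\mathcal{P}_{k-1}$ satisfies $|x_t-y_t|\le2^{k-1}$ for all $t$.
\end{lemma}

\begin{proof}
Measuring states in units of $2^{k-1}$ preserves convexity and rescales $\beta$, so we may assume $k=1$. Thus $Y$ is a cheapest schedule with even entries. Choose an optimal $X$ that minimizes $\sum_t|x_t-y_t|$, and suppose that $D=\max_t|x_t-y_t|\ge2$.

Fix $\sigma\in\{-1,1\}$ such that $\sigma(x_t-y_t)=D$ for some $t$. Define $E$ by $e_t=\sigma$ at all such times and $e_t=0$ at all other times, including $t=0$. The entries of $X-E$ and $Y+2E$ lie between those of $X$ and $Y$, so both are schedules. We claim that
\begin{equation}\label{eq:exchange}
C(X)-C(X-E)\ \ge\ \tfrac12\bigl(C(Y+2E)-C(Y)\bigr).
\end{equation}
The right side is non-negative because $Y+2E$ has even entries. So the claim makes $X-E$ an optimal schedule closer to $Y$, a contradiction.

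We check \eqref{eq:exchange} for each summand of \eqref{eq:cost}. A summand is a convex function $g$ of either $x_t$ or $x_t-x_{t-1}$. Let $a$, $b$ and $s\in\{-1,0,1\}$ be the values of this argument for $X$, $Y$ and $E$. For $s=0$ there is nothing to show. Otherwise, we need $g(a)-g(a-s)\ge(p+q)/2$, where
\[
p=g(b+s)-g(b)\ \le\ q=g(b+2s)-g(b+s).
\]
For an operating term, $s(a-b)=D\ge2$, so convexity gives $g(a)-g(a-s)\ge q$. For a switching term, $\sigma(x_\tau-y_\tau)$ attains its maximum $D$ at exactly one time $\tau\in\{t-1,t\}$. Hence $s(a-b)\ge1$, and convexity gives $g(a)-g(a-s)\ge p$. In this case $p=q$, because $b+s$ is odd and $g(u)=\beta u^+$ changes slope only at $0$.
\end{proof}

\begin{theorem}
The algorithm computes an optimal schedule in time $\mathcal{O}(T\log m)$ for $m\ge2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prox} and induction, each $X^k$ is optimal for $\mathcal{P}_k$. Each of the $K$ iterations is a shortest path computation through $T$ layers of at most $2r+1$ states. It takes $\mathcal{O}(T)$ arithmetic operations and function evaluations.
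\end{proof}

\section{Deterministic online algorithm}\label{sec:lcp}

In this section, we prove that LCP, as defined in~\cite{AQ}, is 3-competitive.

\subsection{Algorithm}

Let $W_t(x)$ be the least cost of a schedule for $f_1,\dots,f_t$ with $x_t=x$. Since $x_0=0$, charging $\beta$ for powering down in place of powering up makes every such schedule cheaper by exactly $\beta x$. LCP computes the best final state under each of the two conventions. More precisely, let $x^L_t$ be the smallest minimizer of $W_t(x)$, and let $x^U_t$ be the largest minimizer of $W_t(x)-\beta x$. LCP moves to
\[
x_t=[x_{t-1}]_{x^L_t}^{x^U_t}.
\]

\subsection{Notation}

The \emph{work function} $V_t(x)$ is the least cost of serving $f_1,\dots,f_t$ and then switching to $x$. Thus
\begin{equation}\label{eq:work}
V_0(x)=\beta x,\qquad W_t=V_{t-1}+f_t,\qquad V_t(x)=\min_{y\in[m]_0}\bigl\{W_t(y)+\beta(x-y)^+\bigr\},
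\end{equation}
and $V_T(0)=\OPT$. Let $\delta_t=V_t-V_{t-1}$ be the increase of the work function. We have $\delta_t\ge0$, because skipping the stop at time $t$ on the way to $x$ raises neither the operating cost nor the switching cost.

\subsection{Competitive ratio}

First, we show that the projection used by LCP attains the minimum in \eqref{eq:work}.

\begin{lemma}\label{lem:clip}
For all $t\in[T]$, the function $V_t$ is convex, $x^L_t\le x^U_t$, and
\begin{align}
V_t(x)&=W_t(y)+\beta(x-y)^+\quad\text{for } y=[x]_{x^L_t}^{x^U_t},\label{eq:proj}\\
\Delta V_t(j)&=[\Delta V_{t-1}(j)+\Delta f_t(j)]_0^\beta .\label{eq:clip}
\end{align}
\end{lemma}

\begin{proof}
As $V_0$ is linear, we may assume by induction that $V_{t-1}$ is convex. Then $W_t$ is convex, so
\[
\Delta W_t(j)<0\iff j\le x^L_t,\qquad\qquad \Delta W_t(j)\le\beta\iff j\le x^U_t .
\]
In particular, $x^L_t\le x^U_t$. The function $y\mapsto W_t(y)+\beta(x-y)^+$ has slope $\Delta W_t(j)-\beta$ at $j\le x$ and slope $\Delta W_t(j)$ at $j>x$. By the two equivalences, its slope is non-positive for $j\le[x]_{x^L_t}^{x^U_t}$ and non-negative for all larger $j$. This proves \eqref{eq:proj}.

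By \eqref{eq:proj}, $V_t$ is constant up to $x^L_t$, equals $W_t$ from $x^L_t$ to $x^U_t$, and has slope $\beta$ afterwards. Hence $\Delta V_t(j)=[\Delta W_t(j)]_0^\beta$, which is \eqref{eq:clip}. These slopes are non-decreasing, so $V_t$ is convex.
\end{proof}

The next lemma allows us to charge everything to the two extreme states.

\begin{lemma}\label{lem:ends}
Let $z$ minimize $f_t$. Then $\delta_t$ is non-increasing up to $z$ and non-decreasing from $z$ on. In particular, $\delta_t(x)\le\delta_t(0)+\delta_t(m)$ for all $x$.
\end{lemma}

\begin{proof}
We have $\Delta f_t(j)\le0$ for $j\le z$ and $\Delta f_t(j)\ge0$ for $j>z$. Since $\Delta V_{t-1}(j)\in[0,\beta]$, equation \eqref{eq:clip} gives the same inequalities for $\Delta V_t(j)-\Delta V_{t-1}(j)=\Delta\delta_t(j)$. So $\delta_t$ is largest at $0$ or at $m$, and the last claim follows from $\delta_t\ge0$.
\end{proof}

\begin{theorem}\label{thm:lcp}
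LCP is 3-competitive. Its schedule $X$ satisfies $C(X)\le3\cdot\OPT$ on every instance.
\end{theorem}

\begin{proof}
Equation \eqref{eq:proj} with $x=x_{t-1}$ and $y=x_t$ gives
\begin{align*}
f_t(x_t)+\beta(x_{t-1}-x_t)^+&=V_t(x_{t-1})-V_{t-1}(x_t)\\
&=\delta_t(x_{t-1})+\delta_t(x_t)+V_{t-1}(x_{t-1})-V_t(x_t)\\
&\le2\delta_t(0)+2\delta_t(m)+V_{t-1}(x_{t-1})-V_t(x_t),
\end{align*}
where the inequality is Lemma~\ref{lem:ends}. Sum over $t$. The left side becomes $C(X)-\beta x_T$, and the right side telescopes. With $h(x)=V_T(x)-\beta x$, we obtain
\[
C(X)\le2h(0)+2h(m)-h(x_T).
\]
By \eqref{eq:clip}, $h$ is non-increasing. Therefore $C(X)\le2h(0)+h(m)\le3h(0)=3\cdot\OPT$.
\end{proof}

\section{A randomized online algorithm}\label{sec:random}

In this section, we use Lemmas~\ref{lem:clip} and~\ref{lem:ends} to obtain the ratio~2. The algorithm is Randomly Biased Greedy~\cite{Andrew}, run on the integers. The separate treatment of the two kinds of cost and the argument for Lemma~\ref{lem:op} also follow that paper.

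\subsection{Algorithm}

Draw $\theta$ uniformly from $(0,\beta)$, once. At time $t$, move to the smallest minimizer $x_t$ of $V_t(x)-\theta x$. For $t=0$ this rule gives $x_0=0$. Since $V_t$ is convex, all $j\in[m]$ satisfy
\begin{equation}\label{eq:threshold}
x_t\ge j\iff\Delta V_t(j)<\theta .
\end{equation}

\subsection{Analysis}

We bound each kind of cost by $\OPT$.

\begin{lemma}\label{lem:op}
For every $\theta$, the operating cost is at most $\OPT$.
\end{lemma}

\begin{proof}
The slope of $V_t$ is $0$ at $j\le x^L_t$ and $\beta$ at $j>x^U_t$, so $x^L_t\le x_t\le x^U_t$. By \eqref{eq:proj}, $V_t(x_t)=V_{t-1}(x_t)+f_t(x_t)$. Hence $M_t=\min_x\{V_t(x)-\theta x\}$ satisfies
\[
M_t=V_{t-1}(x_t)-\theta x_t+f_t(x_t)\ge M_{t-1}+f_t(x_t).
\]
The claim follows from $M_0=0$ and $M_T\le V_T(0)=\OPT$.
\end{proof}

\begin{lemma}\label{lem:sw}
The expected switching cost is at most $\OPT$.
\end{lemma}

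\begin{proof}
By \eqref{eq:threshold}, $x_{t-1}<j\le x_t$ holds exactly if $\Delta V_t(j)<\theta\le\Delta V_{t-1}(j)$. This event has probability $(-\Delta\delta_t(j))^+/\beta$. With $z$ as in Lemma~\ref{lem:ends}, we get
\[
\mathbb{E}\bigl[\beta(x_t-x_{t-1})^+\bigr]=\sum_{j=1}^m(-\Delta\delta_t(j))^+=\delta_t(0)-\delta_t(z)\le\delta_t(0).
\]
These bounds add up to $V_T(0)=\OPT$.
\end{proof}

\begin{theorem}
The algorithm is 2-competitive against an oblivious adversary.
\end{theorem}

\begin{proof}
Add the bounds of Lemmas~\ref{lem:op} and~\ref{lem:sw}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, we show that both ratios are optimal. As in~\cite{AQ}, we take $m=1$ and $\beta=2$, and the adversary sends the functions $\varphi_0(x)=\epsilon x$ and $\varphi_1(x)=\epsilon(1-x)$. Here $\epsilon=2/n$ for an integer $n\ge3$.

For a schedule $X$ with entries in $[0,1]$, let $S(X)=\sum_{t=1}^T|x_t-x_{t-1}|$. Its switching cost is $S(X)+x_T$. Since both functions are $\epsilon$-Lipschitz,
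\begin{equation}\label{eq:lower}
C(X)\ge\sum_{t=1}^Tf_t(x_{t-1})+(1-\epsilon)S(X).
\end{equation}
To rule out all ratios below $\rho$, whatever the additive constant, it suffices to force a cost that tends to infinity with $T$ and is at least $\rho\cdot\OPT-4$.

\subsection{Deterministic algorithms}

We use the averaging argument known from metrical task systems~\cite{BE,BLS}.

\begin{theorem}\label{thm:three}
In the discrete setting, every deterministic online algorithm has competitive ratio at least~3.
\end{theorem}

\begin{proof}
Send $\varphi_1$ if $x_{t-1}=0$ and $\varphi_0$ otherwise. By \eqref{eq:lower}, $C(X)\ge\epsilon T+(1-\epsilon)S(X)$, which tends to infinity. The two constant schedules together cost $\epsilon T+2$. The schedule $y_t=1-x_{t-1}$ has no operating cost and has switching cost at most $S(X)+2$. Thus $3\cdot\OPT\le\epsilon T+S(X)+4$, and $C(X)\ge3(1-\epsilon)\OPT-4$. Let $\epsilon\to0$.
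\end{proof}

\subsection{Randomized algorithms and the continuous setting}

Following~\cite{AQ}, the adversary compares the algorithm with a reference point. We keep this point away from $0$ and $1$, which removes the boundary cases.

\begin{theorem}\label{thm:two}
In both the discrete and the continuous setting, every randomized online algorithm has competitive ratio at least~2.
\end{theorem}

\begin{proof}
Let $a_t=\mathbb{E}[x_t]$ and $A=(a_1,\dots,a_T)$. As $C$ is convex, $\mathbb{E}[C(X)]\ge C(A)$. With $V_t$ the work function of the discrete instance, put
\[
\eta=\frac{\epsilon}{2+2\epsilon}=\frac1{n+2},\qquad b_t=\frac{2+\epsilon-\Delta V_t(1)}{2+2\epsilon}.
\]
By \eqref{eq:clip}, the point $b_t$ walks on the grid $\{\eta,2\eta,\dots,1-\eta\}$. It moves one step up on $\varphi_1$ and one step down on $\varphi_0$, except that it stays put if it would leave the grid. Let $N$ be its number of moves. The adversary sends $\varphi_1$ if $a_{t-1}\le b_{t-1}$ and $\varphi_0$ otherwise. This choice does not depend on the random bits of the algorithm.

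\emph{Optimal cost.} By \eqref{eq:work}, $0\le\delta_t\le f_t$, so $\delta_t$ vanishes at $0$ or at $1$. Hence $\delta_t(0)+\delta_t(1)=|\Delta\delta_t(1)|$, which is $\epsilon$ if the point moves and $0$ otherwise. In either setting, it follows that $2\cdot\OPT\le V_T(0)+V_T(1)=\epsilon N+2$.

\emph{Operating cost.} We have $f_t(a_{t-1})\ge f_t(b_{t-1})\ge\epsilon\eta$, so $C(A)$ tends to infinity by \eqref{eq:lower}. The moves across each of the $n$ gaps of the grid alternate in direction. They therefore contain at least $(N-n)/2$ disjoint pairs consisting of a move up from some $b$ and a move down from $b+\eta$. Since $\varphi_1(b)+\varphi_0(b+\eta)\ge\epsilon$, we get $\sum_tf_t(a_{t-1})\ge\epsilon N/2-1$.

\emph{Switching cost.} The point can only move away from $a_{t-1}$. Hence
\[
|b_t-b_{t-1}|+|b_{t-1}-a_{t-1}|=|b_t-a_{t-1}|\le|b_t-a_t|+|a_t-a_{t-1}|,
\]
and summing gives $S(A)\ge\eta N-1$.

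Inserting these bounds into \eqref{eq:lower} yields $C(A)\ge\frac{\epsilon N}{1+\epsilon}-2\ge\frac{2}{1+\epsilon}\OPT-4$. Let $\epsilon\to0$.
\end{proof}

\subsection{Restricted model and prediction window}

In the \emph{restricted model}~\cite{AQ}, step $t$ brings a load $\lambda_t$. The state must satisfy $x_t\ge\lambda_t$, and the operating cost is $x_tf(\lambda_t/x_t)$ for one fixed convex function $f\ge0$. An algorithm with a \emph{prediction window} of length $w$ also sees the input of the next $w$ steps. A variant of the two-server reduction in~\cite{AQ} handles both extensions at once.

\begin{theorem}
Theorems~\ref{thm:three} and~\ref{thm:two} hold for algorithms with a prediction window of any fixed length $w\ge0$, in both the general and the restricted model.
\end{theorem}

\begin{proof}
Take two servers and $f(z)=\epsilon\max\{1-4z,0,2z-1\}$, so that a load $\lambda$ costs $\epsilon\max\{x-4\lambda,0,2\lambda-x\}$ in state $x$. Put $y=(x-1)^+$. The loads $\frac14$, $1$ and $\frac12$ cost at least $\varphi_0(y)$, $\varphi_1(y)$ and $0$, respectively, with equality for $x\in[1,2]$.

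Given a one-server instance, replace each $\varphi_0$ by the load $\frac14$ and each $\varphi_1$ by the load $1$. After each of these, insert $w$ steps with load $\frac12$. The optimal cost grows by at most $\beta$, since a schedule can keep one more server active throughout and stand still during the inserted steps.

Consider an algorithm with window $w$ for the new instance. In the step that represents $f_t$, its state $x$ depends on the input only through $f_1,\dots,f_t$. Choosing $(x-1)^+$ at time $t$ thus defines an online algorithm without a window for the one-server instance. Its operating and switching costs are no larger, so it inherits the competitive ratio. The argument does not require the algorithm to obey $x_t\ge\lambda_t$, so it applies to both models.
\end{proof}

\section{Summary}

Both online upper bounds rest on one fact: the increase of the work function falls and rises together with the arriving cost function, and so it is largest at an extreme state. Telescoping then gives the ratio~3 for LCP and the ratio~2 for a random threshold, and both are optimal. For the offline algorithm, one exchange between a coarse and a fine optimal schedule replaces the passage through the continuous problem.

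\begin{thebibliography}{99}

\bibitem{AQ}
Susanne Albers and Jens Quedenfeld.
Optimal algorithms for right-sizing data centers --- extended version.
arXiv:1807.05112, 2018.

\bibitem{Andrew}
Lachlan Andrew, Siddharth Barman, Katrina Ligett, Minghong Lin, Adam Meyerson, Alan Roytman, and Adam Wierman.
A tale of two metrics: Simultaneous bounds on competitiveness and regret.
In {\em Proc.\ COLT}, pages 741--763, 2013. See also arXiv:1508.03769.

\bibitem{AS}
Antonios Antoniadis and Kevin Schewior.
A tight lower bound for online convex optimization with switching costs.
In {\em Proc.\ WAOA}, pages 164--175, 2017.

\bibitem{Bansal}
Nikhil Bansal, Anupam Gupta, Ravishankar Krishnaswamy, Kirk Pruhs, Kevin Schewior, and Cliff Stein.
A 2-competitive algorithm for online convex optimization with switching costs.
In {\em Proc.\ APPROX/RANDOM}, pages 96--109, 2015.

\bibitem{BE}
Allan Borodin and Ran El-Yaniv.
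{\em Online Computation and Competitive Analysis}.
Cambridge University Press, 1998.

\bibitem{BLS}
Allan Borodin, Nathan Linial, and Michael Saks.
An optimal on-line algorithm for metrical task system.
{\em Journal of the ACM}, 39(4):745--763, 1992.

\bibitem{CL}
Marek Chrobak and Lawrence Larmore.
The server problem and on-line games.
In {\em On-Line Algorithms}, DIMACS Series, volume~7, pages 11--64, 1992.

\bibitem{HS}
Dorit Hochbaum and J.~George Shanthikumar.
Convex separable optimization is not much harder than linear optimization.
{\em Journal of the ACM}, 37(4):843--862, 1990.

\bibitem{Johnson}
Nicholas Johnson.
A dynamic programming algorithm for the fused lasso and $L_0$-segmentation.
{\em Journal of Computational and Graphical Statistics}, 22(2):246--260, 2013.

\bibitem{KPR}
Vladimir Kolmogorov, Thomas Pock, and Michal Rolinek.
Total variation on a tree.
arXiv:1502.07770, 2015.

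\bibitem{Lin}
Minghong Lin, Adam Wierman, Lachlan Andrew, and Eno Thereska.
Dynamic right-sizing for power-proportional data centers.
{\em IEEE/ACM Transactions on Networking}, 21(5):1378--1391, 2013.

\bibitem{Lu}
Lian Lu, Jinlong Tu, Chi-Kin Chau, Minghua Chen, and Xiaojun Lin.
Online energy generation scheduling for microgrids with intermittent energy sources and co-generation.
arXiv:1211.4473, 2012.

\bibitem{Murota}
Kazuo Murota.
{\em Discrete Convex Analysis}.
SIAM, 2003.

\bibitem{Sellke}
Mark Sellke.
Chasing convex bodies optimally.
In {\em Proc.\ SODA}, pages 1509--1518, 2020.

\end{thebibliography}

\end{document}
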